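\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotic harvesting in several dimensions]{Asymptotic harvesting of structured and interacting populations in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a population that disperses between $n$ patches and is subject to correlated environmental noise. Each patch is harvested at its own bounded rate, and the goal is to maximize the long-run average yield. For $n=1$, Hening, Nguyen, Ungureanu and Wong proved that a threshold strategy is optimal. We extend their theorem to every $n$. If the local growth functions are strictly concave, there is a unique optimal stationary strategy, and it harvests a patch, at full capacity, exactly when its density exceeds a continuous function of the other densities. All patches are closed when the total population is small. With two patches, each threshold is a nonincreasing function of the other density.

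We also treat interacting species, without any concavity or monotonicity. A rank condition on the drift forces the optimal persistent strategy to be unique and bang-bang. The condition holds for Lotka--Volterra systems with intraspecific competition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few exploited populations form a single well-mixed stock. Fish move between spawning grounds, fishing grounds and reserves, and these places have good and bad years at different times. An individual left in one patch may reproduce there, or it may move and be caught somewhere else. A manager therefore has to decide both when and where to harvest, and the right decision in one patch depends on the state of all the others.

Hening, Nguyen, Ungureanu and Wong \cite{HNUW} proposed ergodic control as a framework for sustainable harvesting. Their population is a one-dimensional diffusion, harvested at a per-capita rate of at most $M$. Their main result \cite[Theorem 2.1]{HNUW} says that the asymptotic yield is maximized by not harvesting below a threshold $x^*\in(0,\infty)$ and harvesting at rate $M$ above it. They name structured populations, food chains and Kolmogorov systems as problems for future work. In these models the Hamilton--Jacobi--Bellman (HJB) equation is a partial differential equation, and their method of counting the crossings of a solution of an ODE does not apply.

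The one-dimensional theory has since been developed much further. Alvarez and Hening \cite{AH} solved the problem with unbounded rates, and Liang, Liu and Zervos \cite{LLZ} added state-dependent prices and running rewards. Ekstr\"om, Mata and Saarinen \cite{EMS} treat general diffusions with a state-dependent bound on the rate and characterize the optimal threshold. A proof of the conjecture of \cite{HNUW} on the uniqueness of the logistic threshold is reported in \cite[Section 10.15.1]{Sen}.

Less is known in several dimensions. The papers \cite{HTPY,HT} study discounted harvesting of interacting species through viscosity solutions and compute strategies numerically. Costello and Polasky \cite{CP} obtain analytical harvesting rules for a spatial model in discrete time, in the tradition of Reed \cite{Reed}. Calvia, Cannerozzi and Ferrari \cite{CCF} characterize optimal policies for ergodic singular problems in which one controlled coordinate is modulated by uncontrolled ones. We know of no earlier theorem that gives the form of the optimal ergodic harvesting strategy for coupled patches or species.

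We prove two such theorems. The first extends \cite[Theorem 2.1]{HNUW} to the patch model of \cite{HNY}, with any number of patches, and contains it as the case $n=1$. The threshold becomes a family of continuous threshold surfaces, one for each patch. The strategy they define is almost surely optimal among all admissible strategies, and every other optimal strategy agrees with it asymptotically. The second theorem concerns general interacting species. It shows that noise eliminates the regions in which an intermediate harvesting rate could be optimal.

Several of our tools are classical. Occupation measures go back to \cite{BG,Sto}, and the use of Harnack's inequality in the vanishing discount limit follows \cite[Chapter 3]{ABG}. Concavity of a value function is commonly proved by averaging trajectories, and the link between submodularity and monotone policies is due to Topkis \cite{Top}. Differentiating a switching function on its zero set is the usual test for singular arcs in deterministic control. The main work here lies in excluding singular regions for the HJB equation, in controlling its solution near the boundary of the orthant, and in a coupling for two patches.

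Section \ref{s:model} contains the model and the main theorem. Section \ref{s:inter} deals with interacting species, Section \ref{s:logistic} with logistic growth, and Section \ref{s:disc} with the limits of the results. The proofs are in Appendices \ref{a:proofs} and \ref{a:inter}.

\section{Optimal ergodic harvesting in $n$ patches}\label{s:model}

Write $\R_+=[0,\infty)$, $\R_{++}=(0,\infty)$, $|x|=\sum_i|x_i|$ and $\one=(1,\dots,1)$. Let $e_i$ be the $i$th unit vector, and let $x_{-i}$ be $x$ with its $i$th coordinate deleted. Inequalities between vectors and products $xy$ of vectors are taken coordinatewise, and $x\cdot y$ is the scalar product.

Let $B$ be an $n$-dimensional Brownian motion with positive definite covariance matrix $\Sigma=(\sigma_{ij})$. The densities in the $n$ patches satisfy
\begin{equation}\label{e:sde}
dX_i(t)=\big(b_i(X(t))-h_i(t)X_i(t)\big)\,dt+X_i(t)\,dB_i(t),\qquad i=1,\dots,n,
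\end{equation}
where
\begin{equation}\label{e:patch}
b_i(x)=p_i(x_i)+\sum_j a_{ij}x_j,\qquad p_i(s)=s\mu_i(s).
\end{equation}
Here $a_{ij}\ge0$ is the rate of dispersal from patch $j$ to patch $i$, with $a_{ii}=0$, and $\mu_i$ is the per-capita growth rate net of emigration.

\begin{asp}\label{A:1} The coefficients have the following properties.
\begin{enumerate}[(i)]
\item Each $\mu_i:\R_+\to\R$ is locally Lipschitz, and $\mu_i(s)\to-\infty$ as $s\to\infty$.
\item If $n\ge2$, the matrix $A=(a_{ij})$ is irreducible.
\item Either every $p_i$ is strictly concave, or $n=1$ and $p_1$ is strictly increasing up to some point and strictly decreasing after it.
\end{enumerate}
\end{asp}

Fix $M\in\R_+^n\setminus\{0\}$ and put $U=\prod_i[0,M_i]$. A patch with $M_i=0$ is a reserve. An \emph{admissible strategy} is a $U$-valued process $h$ that is progressively measurable for the filtration of $B$. Its average yield up to time $T$ is
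\[
\Y_T=\frac1T\int_0^T h(t)\cdot X(t)\,dt,
\]
and its \emph{asymptotic yield} is $\liminf_{T\to\infty}\Y_T$. A \emph{stationary Markov strategy} has the form $h(t)=v(X(t))$ with $v:\R_{++}^n\to U$ Borel. We call $v$ \emph{persistent} if the resulting process has an invariant probability measure $\pi_v$ on $\R_{++}^n$, and we then put
\[
\rho_v=\int x\cdot v(x)\,\pi_v(dx).
\]

\begin{rmk}
For $n=1$ the strategy $v\equiv0$ is persistent when $\mu_1(0)>\sigma_{11}/2$. For general $n$ it is persistent when the unharvested system, linearized at the origin, has a positive Lyapunov exponent \cite[Theorem 2.1]{HNY}.
\end{rmk}

We can now state our main theorem.

\begin{thm}\label{t:main}
Suppose that Assumption \ref{A:1} holds and that some stationary Markov strategy, for instance $v\equiv0$, is persistent. Then there are a number $\rho^*>0$ and continuous functions $\theta_i:\R_{++}^{n-1}\to\R_+$ such that the strategy
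\begin{equation}\label{e:v}
v_i^*(x)=\begin{cases}0&\text{if }x_i\le\theta_i(x_{-i}),\\ M_i&\text{if }x_i>\theta_i(x_{-i})\end{cases}
\end{equation}
has the following properties, for every initial state in $\R_{++}^n$.
\begin{enumerate}[(a)]
\item \emph{Optimality.} The strategy $v^*$ is persistent, and under it $\Y_T\to\rho^*$ almost surely. Under any admissible strategy, $\limsup_{T\to\infty}\Y_T\le\rho^*$ almost surely.
\item \emph{Uniqueness.} For any admissible $h$, almost surely on the event that its asymptotic yield is $\rho^*$,
\[
\lim_{T\to\infty}\frac1T\int_0^T|h(t)-v^*(X(t))|\,dt=0 .
\]
A stationary Markov strategy whose asymptotic yield is almost surely $\rho^*$ equals $v^*$ Lebesgue almost everywhere.
\item \emph{Shape of the thresholds.} There is $\delta>0$ such that $x_i<\theta_i(x_{-i})$ for all $i$ whenever $|x|<\delta$. For every $\eps>0$ there is $C_\eps$ such that $\theta_i(y)\le C_\eps+\eps|y|$ for all $y$. If $n=2$, then $\theta_1$ and $\theta_2$ are nonincreasing.
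\item \emph{Bound on the yield.}
\[
\rho^*<\sum_i\max_{s\ge0}\Big(p_i(s)+s\sum_j a_{ji}\Big).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
For $n=1$ the function $\theta_1$ is a constant $x^*$, which is positive by (c), and we recover \cite[Theorem 2.1]{HNUW}. The second alternative in Assumption \ref{A:1}(iii) is the ``unique maximum'' hypothesis of that paper, in the form in which its proof uses it and in which \cite{AH} states it.
\end{rmk}

\begin{rmk}
Patch-dependent prices are included. For the yield $\sum_ic_ih_iX_i$ with $c_i>0$, replace $X_i$ by $c_iX_i$. This preserves the form of \eqref{e:sde}--\eqref{e:patch} and Assumption \ref{A:1}.
\end{rmk}

\section{Singular vs bang-bang strategies for interacting species}\label{s:inter}

We now allow a much more general drift in \eqref{e:sde}.

\begin{asp}\label{A:2}
The drift is $b_i(x)=x_if_i(x)+\sum_ja_{ij}x_j$, where $f_i:\R_+^n\to\R$ is locally Lipschitz, $a_{ij}\ge0$ and $a_{ii}=0$. There is $w\in\R_{++}^n$ such that $w\cdot b(x)/|x|\to-\infty$ as $|x|\to\infty$.
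\end{asp}

Kolmogorov systems are the case $A=0$. Assumption \ref{A:1} implies Assumption \ref{A:2} with $w=\one$.

The best yield may now require some species to be absent. Call a nonempty set $I\subset\{1,\dots,n\}$ a \emph{subcommunity} if $j\in I$ and $a_{ij}>0$ imply $i\in I$. The face
\[
F_I=\{x\in\R_+^n:\ x_i>0\text{ if and only if }i\in I\}
\]
is then invariant under every strategy. Persistent strategies $v:F_I\to U$ and their yields $\rho_v$ are defined as before, with the convention that $v_i=0$ for $i\notin I$. We say that $v$ is \emph{optimal on $F_I$} if it maximizes $\rho_v$ among the persistent strategies on $F_I$. Put
\begin{equation}\label{e:rho}
\rho^*=\sup\{\rho_v:\ I\text{ a subcommunity},\ v\text{ persistent on }F_I\},
\end{equation}
with $\rho^*=0$ if there is no such $v$.

\begin{thm}\label{t:inter}
Suppose that Assumption \ref{A:2} holds.
\begin{enumerate}[(a)]
\item For every initial state in $\R_+^n$ and every admissible strategy, almost surely $\limsup_{T\to\infty}\Y_T\le\rho^*<\infty$. If $\rho^*>0$, the supremum in \eqref{e:rho} is attained by some $I$ and $v$. Under this strategy $\Y_T\to\rho^*$ almost surely, from every initial state in $F_I$.
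\item Let $I$ be any subcommunity. Suppose that $b$ is of class $C^m$ on $F_I$, where $1\le m\le\infty$, and that for each $i\in I$ with $M_i>0$,
\begin{equation}\label{e:rank}
e_i\in\operatorname{span}\{\partial_i^kb(x):\ k\in\mathbb N,\ 1\le k\le m\}\quad\text{for a.e. }x\in F_I.
\end{equation}
Then, up to null sets, at most one strategy $v$ is optimal on $F_I$. It is bang-bang: for each such $i$ there are two disjoint open subsets of $F_I$, whose union has null complement, with $v_i=0$ a.e.\ on the first and $v_i=M_i$ a.e.\ on the second.
\end{enumerate}
\end{thm}

Part (b) does not follow from the linearity of the problem in $h$. The HJB equation leaves $v_i$ undetermined on the \emph{singular set}, where the marginal value of species $i$ equals its price. Without noise, the maximum sustainable yield is typically obtained by staying in this set and harvesting at an intermediate rate. We prove that under \eqref{e:rank} the singular set is null.

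\begin{prop}\label{p:examples}
Condition \eqref{e:rank} holds for the index $i$ in each of the following cases.
\begin{enumerate}[(i)]
\item On $F_I$, the drift is $C^2$, the $b_j$ with $j\ne i$ are affine in $x_i$, and $\partial_i^2b_i\ne0$ a.e.
\item On $F_I$, the drift is real analytic and, as $x_i\to\infty$ with $x_{-i}$ fixed, $|b_i|\to\infty$ and $b_j/b_i\to0$ for $j\neq i$.
\end{enumerate}
\end{prop}

Case (i) covers Lotka--Volterra systems in which the harvested species have intraspecific competition. It also covers the patch model with non-concave $p_i\in C^2$, provided $p_i''\ne0$ a.e., and so allows Allee effects. Case (ii) covers Holling and Beddington--DeAngelis responses with quadratic self-limitation.

\section{The logistic case}\label{s:logistic}

Let
\[
b_i(x)=x_i(\bar\mu_i-\kappa_ix_i)+\sum_{j\neq i}a_{ij}(x_j-x_i),
\]
where $\bar\mu_i,\kappa_i>0$ and $A$ is symmetric and irreducible. Assumption \ref{A:1} holds. Put $g=\sum_i(\bar\mu_i-\sigma_{ii}/2)$ and $\kappa=\sum_i\kappa_i$. Suppose that $g>0$ and that the constant strategy $h_i=\kappa_ig/(2\kappa)$ is admissible. Under this strategy the drift of $\sum_i\log X_i$ is
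\[
\frac g2-\sum_i\kappa_iX_i+\sum_{i<j}a_{ij}\Big(\frac{X_i}{X_j}+\frac{X_j}{X_i}-2\Big)\ \ge\ \frac g2-\sum_i\kappa_iX_i .
\]
By \eqref{e:path} below, $\limsup_T T^{-1}\sum_i\log X_i(T)\le0$. Hence
\[
\liminf_{T\to\infty}\frac1T\int_0^T\sum_i\kappa_iX_i(t)\,dt\ge\frac g2,
\]
and the asymptotic yield is at least $g^2/(4\kappa)$. By Theorem \ref{t:inter}(a) a persistent strategy exists, so Theorem \ref{t:main} applies. The constant strategy is not optimal, by parts (b) and (c). Together with part (d), this gives
\[
\frac{\big(\sum_i(\bar\mu_i-\sigma_{ii}/2)\big)^2}{4\sum_i\kappa_i}\ <\ \rho^*\ <\ \sum_i\frac{\bar\mu_i^2}{4\kappa_i}.
\]
For $n=1$ these are the bounds of \cite[Section 4]{HNUW}, with strict inequalities.

\section{Discussion and future research}\label{s:disc}

\subsection{Patches}
Theorem \ref{t:main} says that each patch should be either closed or fully open. The whole system should be closed when the total population is low, and this includes sink patches. A patch should be open when the population is large enough and the patch holds at least a fixed fraction of it. With two patches, a larger stock in one is never a reason to close the other. Our proof of this last property uses $n=2$, and we make no claim of monotonicity for $n\ge3$. For $n\geq2$ we also need concave growth functions, where unimodal ones suffice for $n=1$. We do not know how far this hypothesis can be weakened.

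\subsection{Interacting species and other extensions}
Theorem \ref{t:inter} does not describe the shape of the harvesting regions. When the best subcommunity is a proper one, it also does not say that $\rho^*$ can be achieved from a state in which every species is present. Nonlinear yield functions, unbounded rates and singular covariance matrices are not treated here.

\appendix

\section{Proofs}\label{a:proofs}

We first develop the control problem under Assumption \ref{A:2} alone, with $\rho^*$ defined by \eqref{e:rho}. We then specialize to the patch model. The positive constants $c$ and $C$ may change from line to line.

\subsection{Preliminaries}
For $u\in U$ put
\[
\A\varphi=\frac12\sum_{i,j}\sigma_{ij}x_ix_j\,\partial_i\partial_j\varphi,\qquad
\op_u\varphi=\A\varphi+(b(x)-ux)\cdot\nabla\varphi .
\]
We write $\op_v$ when $u=v(x)$.

Let $G_i(t)=\exp(B_i(t)-\sigma_{ii}t/2)$. If each $Y_i/G_i$ is locally absolutely continuous, put $\D Y_i=G_i\,\frac{d}{dt}(Y_i/G_i)$. By It\^o's formula, \eqref{e:sde} is equivalent to the random ODE
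\begin{equation}\label{e:ode}
\D X=b(X)-hX .
\end{equation}
It has a unique local solution, which preserves $\R_+^n$ and the face of each subcommunity. Let $S(x)=w\cdot x$. By Assumption \ref{A:2} there is $K$ such that
\begin{equation}\label{e:lyap}
\op_uS^k\le K-S^k,\qquad k=1,2,4,\quad u\in U .
\end{equation}
Hence solutions are global, and for every admissible strategy and every stopping time $\tau$,
\begin{equation}\label{e:mom}
\E_xS^k(X(t))\le S^k(x)+K,\qquad \E_xS^2(X(t\wedge\tau))\le S^2(x)+Kt .
\end{equation}
In particular, the discounted value function
\[
V_\alpha(x)=\sup_h\E_x\int_0^\infty e^{-\alpha t}h(t)\cdot X(t)\,dt
\]
satisfies $0\le\alpha V_\alpha(x)\le C(1+|x|)$, uniformly in $\alpha>0$.

Let $F=F_I$ be the face of a subcommunity and let $v:F\to U$ be Borel. In the coordinates $(\log x_i)_{i\in I}$, the operator $\op_v$ has a constant positive definite diffusion matrix and a locally bounded drift. By the above, the diffusion does not explode. \emph{Balls} in $F$ will always be closed Euclidean balls in these coordinates, and $\tau_Q$ is the hitting time of a ball $Q$. Fix $q>n+1$. We use the following standard facts about such diffusions.

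\begin{enumerate}[(F1)]
\item There is a unique strong solution. It is a Feller and strong Markov process, and It\^o's formula holds for functions in $W^{2,q}_{\rm loc}(F)$. See \cite{Ver}, \cite[Section 2.10]{Kry} and \cite[Chapter 2]{ABG}.
\item The strategy $v$ is persistent if and only if, for some ball $Q$, $\E_x\tau_Q<\infty$ for all $x$. In that case $x\mapsto\E_x\tau_Q$ is locally bounded for every ball $Q$, and $\pi_v$ is unique. Moreover, time averages of locally bounded $\pi_v$-integrable functions converge almost surely to their integrals, from every initial state. See \cite{Bha} and \cite[Section 2.6]{ABG}.
\item A probability measure $\pi$ on $F$ with $\int\op_v\varphi\,d\pi=0$ for all $\varphi\in C_c^\infty(F)$ has a continuous, strictly positive density \cite[Chapter 1]{BKRS}.
\item If $Q\subset Q'$ are concentric balls of different radii and $\varphi\in W^{2,q}(Q')$, then
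\[
\|\varphi\|_{W^{2,q}(Q)}\le C\big(\|\varphi\|_{L^\infty(Q')}+\|\op_v\varphi\|_{L^\infty(Q')}\big).
\]
If also $\varphi\ge0$, then $\sup_Q\varphi\le C(\inf_Q\varphi+\|\op_v\varphi\|_{L^\infty(Q')})$. In logarithmic coordinates, $C$ depends only on $q$, $\Sigma$, the radii and a bound for the drift on $Q'$. For $\alpha>0$ and bounded $f$, the equation $\alpha\varphi-\op_v\varphi=f$ has a solution in $W^{2,q}(Q)$ that vanishes on $\partial Q$. See \cite[Theorems 9.11, 9.15, 9.20, 9.22]{GT}.
\end{enumerate}

By (F2), a persistent strategy remains persistent if it is changed on a ball.

\subsection{Occupation measures}
Let $\G$ be the set of probability measures $\nu$ on $\R_+^n\times U$ such that
\begin{equation}\label{e:G}
\int\op_u\varphi(x)\,\nu(dx,du)=0\qquad\text{for all }\varphi\in C_c^2(\R^n).
\end{equation}
It contains the probability measures on $\{0\}\times U$. It also contains $\nu_v=\pi_v(dx)\delta_{v(x)}(du)$ for every persistent $v$ on a face.

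Fix a smooth, concave, nondecreasing function $\psi$ that equals $s$ for $s\le1$ and is constant for large $s$. Put $\psi_R(s)=R\psi(s/R)$, so that $\psi_R'\uparrow1$ as $R\to\infty$. On $\R_+^n$, the function $\psi_R(S^2)$ differs from a test function by a constant, and $\op_u\psi_R(S^2)\le\psi_R'(S^2)(K-S^2)$. Hence $\int S^2d\nu\le K$ for all $\nu\in\G$. It follows that $\G$ is weakly compact and that $\nu\mapsto\int u\cdot x\,d\nu$ is continuous on it.

\begin{prop}\label{p:dec}
Every $\nu\in\G$ is carried by $\{0\}\times U$ and the sets $F_I\times U$, where $I$ is a subcommunity. Suppose that $\nu(F_I\times U)>0$. Let $\pi$ be the normalized $x$-marginal of $\nu$ on $F_I$, and for $i\in I$ let $v_i(x)$ be the conditional mean of $u_i$ given $x$. Then $v$ is persistent on $F_I$ and $\pi_v=\pi$. Consequently
\[
\rho^*=\max_{\nu\in\G}\int u\cdot x\,d\nu,
\]
and if $\rho^*>0$ the supremum in \eqref{e:rho} is attained.
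\end{prop}

\begin{proof}
\emph{Step 1: the support.} Take $g\in C_c^2(\R)$ with $g(0)=0$ and $g'(0)=1$, and take $\varphi\in C^2_c(\R^n)$. As $\eps\to0$, the function $\op_u[\eps g(x_i/\eps)\varphi(x)]$ converges boundedly to
\[
1_{\{x_i=0\}}\,\varphi(x)\sum_ja_{ij}x_j .
\]
By \eqref{e:G}, for $\nu$-a.e.\ $x$ the equality $x_i=0$ forces $a_{ij}x_j=0$ for all $j$. This is the first assertion.

\emph{Step 2: restriction to a face.} Let $s=\sum_{k\notin I}x_k$. Take a smooth $\eta$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Put $\eta_R(s)=\eta(R^{-1}\log s)$ and $\eta_R(0)=1$. For $R\geq1$ we have $s|\eta_R'|+s^2|\eta_R''|\le C/R$.

Let $\varphi\in C_c^\infty(F_I)$, regarded as a function of $(x_i)_{i\in I}$. Since $I$ is a subcommunity, $\sum_{k\notin I}|b_k(x)-u_kx_k|\le Cs$ on bounded sets. Therefore
\[
\op_u(\eta_R\varphi)=\eta_R\op_u\varphi+O(1/R),
\]
which converges boundedly to $1_{\{s=0\}}\op_u\varphi$. As $\op_u$ is affine in $u$, we obtain $\int\op_v\varphi\,d\pi=0$. By (F3), $\pi$ has a locally bounded density, so this identity extends to compactly supported $\varphi\in W^{2,q}(F_I)$.

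\emph{Step 3: invariance.} We use the standard dissipativity argument (compare \cite[Chapter 5]{BKRS}). Let $0\le f\in C_c^\infty(F_I)$, and solve $\varphi-\op_v\varphi=f$ in a ball $Q$ with zero boundary values. By (F1), $\varphi(x)=\E_x\int_0^{\tau}e^{-t}f(X(t))\,dt$, where $\tau$ is the exit time from $Q$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,\eps]$ and $\chi'=1$ on $[2\eps,\infty)$. Then $\chi(\varphi)$ has compact support in the interior of $Q$, so
\[
0=\int\op_v\chi(\varphi)\,d\pi\ge\int_Q\chi'(\varphi)(\varphi-f)\,d\pi .
\]
Letting $\eps\to0$ gives $\int_Q\varphi\,d\pi\le\int f\,d\pi$. Now let $Q$ increase to $F_I$. We get $\pi\mathcal R\le\pi$, where $\mathcal R=\int_0^\infty e^{-t}P_t\,dt$ and $P_t$ is the transition semigroup under $v$. Both sides are probability measures, so $\pi\mathcal R=\pi$. A probability measure that is invariant for the resolvent is invariant for the semigroup.

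Finally, $\int u\cdot x\,d\nu$ is a convex combination of $0$ and the numbers $\rho_v$ obtained in this way. The last assertions follow from this and the compactness of $\G$.
\end{proof}

\begin{prop}\label{p:emp}
For every initial state and admissible strategy, almost surely the measures $\nu_T=T^{-1}\int_0^T\delta_{(X(t),h(t))}\,dt$, $T\ge1$, have bounded second moments, and all their limit points as $T\to\infty$ lie in $\G$. In particular $\limsup_T\Y_T\le\rho^*$ almost surely. Moreover, $\limsup_{\alpha\to0}\alpha V_\alpha(x)\le\rho^*$ for every $x$.
\end{prop}

\begin{proof}
A continuous martingale $N$ with $\E\langle N\rangle_T\le CT$ satisfies $N_T/T\to0$ almost surely. By \eqref{e:mom} with $k=4$, this applies to the martingale part of $S^2(X)$. Then \eqref{e:lyap} gives
\begin{equation}\label{e:path}
\limsup_{T\to\infty}\frac1T\Big(S^2(X(T))+\int_0^TS^2(X(t))\,dt\Big)\le K\quad\text{a.s.}
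\end{equation}
It also applies to the martingale part of $\varphi(X)$ for $\varphi\in C_c^2(\R^n)$, so $\int\op_u\varphi\,d\nu_T\to0$. Using a countable dense family of test functions, we see that all limit points lie in $\G$. By \eqref{e:path} the function $u\cdot x$ is uniformly integrable under the $\nu_T$, so Proposition \ref{p:dec} gives the bound on $\Y_T$.

For the last assertion, take a strategy whose discounted yield is within $1$ of $V_\alpha(x)$, and put $\nu^\alpha=\alpha\,\E_x\int_0^\infty e^{-\alpha t}\delta_{(X(t),h(t))}\,dt$. These measures have bounded second moments by \eqref{e:mom}, and
\[
\int\op_u\varphi\,d\nu^\alpha=\alpha\Big(\int\varphi\,d\nu^\alpha-\varphi(x)\Big)\to0\qquad(\alpha\to0).
\]
We conclude in the same way.
\end{proof}

\subsection{The HJB equation}
On a face $F=F_I$, derivatives and sums involve only the indices in $I$. Put
\[
H(x,\xi)=b(x)\cdot\xi+\sum_iM_ix_i(1-\xi_i)^+ .
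\]

\begin{thm}\label{t:hjb}
Let $v$ be optimal on $F$, fix $x^0\in F$, and let
\[
J_\alpha(x)=\E_x\int_0^\infty e^{-\alpha t}X(t)\cdot v(X(t))\,dt
\]
be the discounted yield of $v$. Then $\alpha J_\alpha\to\rho_v$ pointwise as $\alpha\to0$. Along some sequence $\alpha\to0$, the functions $J_\alpha-J_\alpha(x^0)$ converge in $C^1_{\rm loc}(F)$ to a function $V\in C^2(F)\cap W^{3,q}_{\rm loc}(F)$, and
\begin{equation}\label{e:hjb}
\A V+H(x,\nabla V)=\rho_v\quad\text{on }F.
\end{equation}
For $i\in I$ and almost every $x$,
\begin{equation}\label{e:max}
v_i(x)=\begin{cases}0&\text{if }\partial_iV(x)>1,\\ M_i&\text{if }\partial_iV(x)<1.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
We have $0\le\alpha J_\alpha\le C(1+|x|)$. The function $J_\alpha$ is the increasing limit of solutions of Dirichlet problems on balls. By (F4) it belongs to $W^{2,q}_{\rm loc}$ and satisfies
\begin{equation}\label{e:J}
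\op_vJ_\alpha+x\cdot v=\alpha J_\alpha\quad\text{a.e.}
\end{equation}
Fix a ball $Q$ and put $m_\alpha=\min_QJ_\alpha$. The strong Markov property gives
\[
J_\alpha(x)\ge m_\alpha\E_xe^{-\alpha\tau_Q}\ge m_\alpha-\alpha m_\alpha\E_x\tau_Q .
\]
By (F2), $J_\alpha-m_\alpha$ is locally bounded below, uniformly in $\alpha$. It vanishes somewhere in $Q$, and $\op_vJ_\alpha$ is locally bounded, uniformly in $\alpha$. By the two estimates in (F4), $J_\alpha-m_\alpha$ is therefore bounded in $W^{2,q}_{\rm loc}$.

In particular $\alpha(J_\alpha-m_\alpha)\to0$ pointwise. Since $\int\alpha J_\alpha\,d\pi_v=\rho_v$, dominated convergence shows that $\alpha m_\alpha\to\rho_v$, and so $\alpha J_\alpha\to\rho_v$. Along a sequence, $J_\alpha-J_\alpha(x^0)$ converges in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$. Its limit $V$ satisfies
\begin{equation}\label{e:poisson}
\op_vV+x\cdot v=\rho_v\quad\text{a.e.}
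\end{equation}

We now make a policy improvement step. Let $Q'$ be any ball. Put $\tilde v_i=M_i1_{\{\partial_iV<1\}}$ on $Q'$ and $\tilde v=v$ elsewhere. Then $\tilde v$ is persistent, and by \eqref{e:J},
\[
\op_{\tilde v}J_\alpha+x\cdot\tilde v=\alpha J_\alpha+g_\alpha,\qquad g_\alpha=\sum_ix_i(\tilde v_i-v_i)(1-\partial_iJ_\alpha).
\]
The function $g_\alpha$ is bounded and supported in $Q'$. Apply It\^o's formula to $J_\alpha$ under $\tilde v$ on the time interval $[0,1]$. The localization can be removed by \eqref{e:mom}, because $J_\alpha$ grows at most linearly. Integrating the initial state against $\pi_{\tilde v}$ gives $\rho_{\tilde v}=\int(\alpha J_\alpha+g_\alpha)\,d\pi_{\tilde v}$. In the limit along our sequence,
\[
0\ge\rho_{\tilde v}-\rho_v=\int_{Q'}\sum_ix_i(\tilde v_i-v_i)(1-\partial_iV)\,d\pi_{\tilde v}.
\]
Every summand is nonnegative and $\pi_{\tilde v}$ has a positive density. So every summand vanishes a.e.\ on $Q'$, which proves \eqref{e:max}.

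Equations \eqref{e:poisson} and \eqref{e:max} give \eqref{e:hjb} almost everywhere. Since $\nabla V$ is locally H\"older continuous, so is $H(x,\nabla V)$, and hence $V\in C^2$. Then $H(x,\nabla V)$ is locally Lipschitz, and hence $V\in W^{3,q}_{\rm loc}$. Both steps follow from \cite[Theorem 9.19]{GT}.
\end{proof}

\begin{prop}\label{p:unique}
Suppose that every strategy optimal on $F$ takes its values a.e.\ in the set of vertices of $U$. Then any two such strategies agree a.e.
\end{prop}

\begin{proof}
Let $v$ and $\tilde v$ be optimal on $F$, with invariant densities $\pi$ and $\tilde\pi$. Apply Proposition \ref{p:dec} to $(\nu_v+\nu_{\tilde v})/2$. It shows that $(\pi v+\tilde\pi\tilde v)/(\pi+\tilde\pi)$ is also optimal on $F$. Both densities are positive, so this convex combination is a vertex only where $v=\tilde v$.
\end{proof}

\subsection{The patch model}
For the rest of this appendix we assume the hypotheses of Theorem \ref{t:main}. By irreducibility, the only subcommunity is $\{1,\dots,n\}$, so $F=\R_{++}^n$. If we change a persistent strategy to $M$ on a ball, it stays persistent and has positive yield. Hence $\rho^*>0$, and by Proposition \ref{p:dec} some strategy is optimal on $F$. Let $v$ be \emph{any} such strategy, and let $J_\alpha$ and $V$ be as in Theorem \ref{t:hjb}.

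In view of \eqref{e:max}, we must find where $\partial_iV$ crosses the level $1$. Propositions \ref{p:conc} and \ref{p:transfer} show that $V$ is concave. Proposition \ref{p:cross} shows that there is at most one crossing on each line parallel to $e_i$, and Proposition \ref{p:bdry} locates it. These four propositions assume that the $p_i$ are strictly concave. The remaining case of Assumption \ref{A:1}(iii) is treated in Proposition \ref{p:one}.

\begin{prop}\label{p:conc}
On $\R^n_{++}$ the function $V_\alpha$ is nondecreasing and concave. If $n=2$ it is also submodular: whenever $x_1<\tilde x_1$ and $x_2<\tilde x_2$,
\begin{equation}\label{e:sub}
V_\alpha(\tilde x_1,x_2)+V_\alpha(x_1,\tilde x_2)\ge V_\alpha(x)+V_\alpha(\tilde x).
\end{equation}
\end{prop}

\begin{proof}
Call a progressively measurable pair $(Y,\ell)$ a \emph{subsolution} if $Y$ takes values in $\R_{++}^n$, each $Y_i/G_i$ is locally absolutely continuous, and
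\[
0\le\ell\le MY,\qquad \D Y\le b(Y)-\ell .
\]
Given a subsolution and $x\ge Y(0)$, let $X$ solve \eqref{e:ode} from $x$ with $h_i=\ell_i/Y_i$. Put $\Theta=\sum_i(Y_i-X_i)^+/G_i$. Since the $p_i$ are locally Lipschitz and $a_{ij}\ge0$, we have $\dot\Theta\le C\Theta$ on each bounded time interval, with a random constant $C$. As $\Theta(0)=0$, it follows that $X\ge Y$. Hence $hX\geq\ell$, and
\begin{equation}\label{e:comp}
V_\alpha(x)\ge\E\int_0^\infty e^{-\alpha t}|\ell(t)|\,dt .
\end{equation}
Solutions are subsolutions, so $V_\alpha$ is nondecreasing.

Let $X$ and $\tilde X$ be solutions from $x$ and $\tilde x$, driven by the same noise, under arbitrary admissible strategies $h$ and $\tilde h$. Put $k=hX$, $\tilde k=\tilde h\tilde X$ and $\Delta=\tilde X-X$. For a process $\lambda$ with values in $[0,1]^n$ let
\[
Y^\lambda=X+\lambda\Delta,\qquad \ell^\lambda=k+\lambda(\tilde k-k).
\]
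Then $0\le\ell^\lambda\le MY^\lambda$. Wherever $\lambda$ is absolutely continuous, the concavity of $p_i$ gives
\begin{equation}\label{e:mix}
\D Y_i^\lambda\le b_i(Y^\lambda)-\ell_i^\lambda+\Big[\dot\lambda_i\Delta_i-\sum_ja_{ij}(\lambda_j-\lambda_i)\Delta_j\Big].
\end{equation}
The bracket vanishes if all the $\lambda_i$ equal the same constant. By \eqref{e:comp}, $V_\alpha$ is concave.

Now let $n=2$ and $\tilde x_i>x_i$ for both $i$. Let $\tau$ be the first time at which a coordinate of $\Delta$ vanishes. On $[0,\tau)$ we make the bracket vanish by solving the linear system
\[
\dot\lambda_i=a_{ij}\frac{\Delta_j}{\Delta_i}(\lambda_j-\lambda_i),\qquad\{i,j\}=\{1,2\},\qquad\lambda(0)=(1,0).
\]
The difference $\lambda_1-\lambda_2$ solves a homogeneous linear equation, so it stays positive. Thus $\lambda_1$ decreases and $\lambda_2$ increases. Both stay in $[0,1]$ and have limits at $\tau$.

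If $\tau<\infty$, let $i$ be the smallest index with $\Delta_i(\tau)=0$, and let $j$ be the other index. From time $\tau$ on, set both $\lambda_1$ and $\lambda_2$ equal to $\lambda_j(\tau-)$. The bracket then vanishes after $\tau$ as well. Only $\lambda_i$ can jump at $\tau$, and $\Delta_i(\tau)=0$, so $Y^\lambda$ is continuous there. Also $\dot\lambda\Delta$ is bounded on bounded subsets of $[0,\tau)$, so each $Y^\lambda_i/G_i$ is locally Lipschitz on $[0,\infty)$. Hence $(Y^\lambda,\ell^\lambda)$ is a subsolution starting from $(\tilde x_1,x_2)$.

Replacing $\lambda$ by $\one-\lambda$ only changes the sign of the bracket. This gives a second subsolution, starting from $(x_1,\tilde x_2)$. Since $\ell^\lambda+\ell^{\one-\lambda}=k+\tilde k$, inequality \eqref{e:sub} follows from \eqref{e:comp} on taking the supremum over $h$ and $\tilde h$.
\end{proof}

\begin{prop}\label{p:transfer}
The function $V$ is nondecreasing and concave. If $n=2$, then $\partial_1\partial_2V\le0$.
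\end{prop}

\begin{proof}
Let $\alpha\to0$ along the sequence of Theorem \ref{t:hjb}, and put $\Gamma_\alpha=V_\alpha-J_\alpha\ge0$. By Proposition \ref{p:emp} and Theorem \ref{t:hjb}, $\alpha\Gamma_\alpha\to0$ pointwise.

Fix $x,y\in\R^n_{++}$ and a small $\eps>0$. Choose a ball $Q$ contained in $\{z:z\ge y,\ |z-y|\le\eps\}$. Starting from $x$, use $v$ until time $\tau_Q$. After that, use a strategy that is nearly optimal for $V_\alpha(y)$, applied to the Brownian motion $B(\tau_Q+\cdot)-B(\tau_Q)$. Since $X(\tau_Q)\ge y$, the comparison in the previous proof gives
\[
V_\alpha(x)\ge\E_x\int_0^{\tau_Q}e^{-\alpha t}X\cdot v(X)\,dt+V_\alpha(y)\,\E_xe^{-\alpha\tau_Q}.
\]
The $J_\alpha$ are uniformly Lipschitz near $y$. So, with $C$ independent of $\alpha$ and $\eps$,
\[
J_\alpha(x)\le\E_x\int_0^{\tau_Q}e^{-\alpha t}X\cdot v(X)\,dt+J_\alpha(y)\,\E_xe^{-\alpha\tau_Q}+C\eps .
\]
Subtracting, we get
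\[
\Gamma_\alpha(x)\ge\Gamma_\alpha(y)-\alpha\Gamma_\alpha(y)\E_x\tau_Q-C\eps.
\]
Let $\alpha\to0$ and then $\eps\to0$, and exchange the roles of $x$ and $y$. This shows that $\Gamma_\alpha(x)-\Gamma_\alpha(y)\to0$. Thus $V_\alpha-V_\alpha(x^0)\to V$ pointwise, and the properties in Proposition \ref{p:conc} pass to the limit.
\end{proof}

The next proof is a three-point argument in the spirit of Korevaar's concavity maximum principle \cite{Kor}. It uses the invariance of $\A$ under coordinatewise scaling.

\begin{prop}\label{p:cross}
Each line parallel to $e_i$ contains at most one point of $\R^n_{++}$ at which $\partial_iV=1$.
\end{prop}

\begin{proof}
Suppose that $x\ne y$ are two such points, and let $z=(x+y)/2$. By concavity, $V$ is affine on the segment $[x,y]$. The tangent plane at $z$ lies above $V$ and touches it at $x$ and $y$. So $V$ has the same gradient $\xi$ at all three points, and $\xi_i=1$. The function
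\[
\Psi(r)=2V(rz)-V(rx)-V(ry),\qquad r\in\R_{++}^n,
\]
is nonnegative and vanishes at $r=\one$. Its Hessian there is positive semidefinite. Therefore, by \eqref{e:hjb},
\begin{align*}
0\le\frac12\sum_{j,k}\sigma_{jk}\partial_j\partial_k\Psi(\one)&=2\A V(z)-\A V(x)-\A V(y)\\
&=H(x,\xi)+H(y,\xi)-2H(z,\xi)\\
&=p_i(x_i)+p_i(y_i)-2p_i(z_i).
\end{align*}
This contradicts the strict concavity of $p_i$.
\end{proof}

\begin{prop}\label{p:bdry} The function $V$ has the following properties.
\begin{enumerate}[(i)]
\item $V(x)\to-\infty$ as $|x|\to0$.
\item For every $\eps>0$ there is $C_\eps$ with $V(x)\le C_\eps+\eps|x|$.
\item $V$ is bounded below on $\{x\in\R_{++}^n:|x|\ge1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\omega(s)=V(s\one)$ and $\gamma(s)=\max_i(\mu_i(s)+\sum_ja_{ij})$. The function $\gamma$ is bounded above and tends to $-\infty$. By Proposition \ref{p:transfer}, $\A V\le0$ and $\nabla V\ge0$. Evaluating \eqref{e:hjb} at $s\one$ therefore gives
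\[
0<\rho^*\le s\gamma(s)\omega'(s)+s|M| .
\]
For small $s$ this forces $\omega'(s)\ge c/s$, so $\omega(0+)=-\infty$. For large $s$ it forces $\omega'(s)\le|M|/|\gamma(s)|$, which tends to $0$. Since $V(x)\le\omega(|x|)$, (i) and (ii) follow.

For (iii) we first bound $\omega$ from below. Let $s\le1$, and consider the ball of radius $2\sqrt n$ centered at $s\one$. On this ball $x\le R\one$, where $R=e^{2\sqrt n}$, and $x_j/x_i\le R^2$. So the drift in logarithmic coordinates is bounded there, uniformly in $s$. The function $\varphi=\omega(R)-V$ is nonnegative on the ball, and $\op_v\varphi$ is bounded by \eqref{e:poisson}. Harnack's inequality in (F4) gives $\varphi(e^{-1}s\one)\le C(\varphi(s\one)+1)$, with $C$ independent of $s$. By iteration and monotonicity there is $N>0$ such that
\begin{equation}\label{e:poly}
\omega(s)\ge-Cs^{-N},\qquad0<s\le1 .
\end{equation}

Now let $x\in\R_{++}^n$ with $|x|=1$, and let $X$ be the unharvested process started from $x$. Put
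\[
\zeta=1\wedge\inf\{t:\max_i|B_i(t)|=1\}.
\]
The probability that $\zeta<t$ is at most $Ce^{-c/t}$, so $\zeta$ has all negative moments. The constants below are deterministic and independent of $x$.

On $[0,\zeta]$ the $G_i$ are bounded above and away from $0$. The $\mu_i$ are bounded above, so $Z_i=X_i/G_i$ satisfies $\frac{d}{dt}|Z|\le C|Z|$. Hence $|X|\le C$ on $[0,\zeta]$. Then \eqref{e:ode} gives $\dot Z\ge-CZ+cAZ$, and so
\[
Z(t)\ge e^{-Ct}e^{ctA}x,\qquad t\le\zeta .
\]
In particular, $X$ stays in a compact subset of $\R_{++}^n$ up to time $\zeta$. By irreducibility, every entry of $e^{ctA}$ is at least a constant multiple of $t^{n-1}$ for $t\le1$. Thus $X(\zeta)\ge c\,\zeta^{n-1}\one$, and we may take $c\le1$.

By \eqref{e:hjb} we have $\op_0V\le\rho^*$. Dynkin's formula and \eqref{e:poly} now give
\[
V(x)\ge\E_xV(X(\zeta))-\rho^*\ge-C\,\E\zeta^{-N(n-1)}-\rho^* .
\]
The right-hand side is finite and does not depend on $x$. Since $V$ is nondecreasing, (iii) follows.
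\end{proof}

The next proposition holds under either alternative of Assumption \ref{A:1}(iii).

\begin{prop}\label{p:bound}
Let $\beta=\sum_ib_i$ and $P=\max_{\R_+^n}\beta$. Then $\beta$ is $\pi_v$-integrable and $\rho^*\le\int\beta\,d\pi_v<P$.
\end{prop}

\begin{proof}
We have $\op_v\psi_R(|x|)\le\psi_R'(|x|)(\beta-x\cdot v)$ and $P\geq\beta(0)=0$. So \eqref{e:G} gives
\[
\int\psi_R'(|x|)\,(P-\beta+x\cdot v)\,d\pi_v\le P .
\]
By monotone convergence, $\int(P-\beta)\,d\pi_v+\rho^*\le P$. The integral is positive, because $\beta$ is not constant and $\pi_v$ has a positive density.
\end{proof}

The remaining one-dimensional case is essentially known \cite{HNUW,EMS}. We include a short proof, based on the same kind of speed measure identity as in \cite{AH,EMS}.

\begin{prop}\label{p:one}
Let $n=1$, and let $p=p_1$ be strictly increasing and then strictly decreasing. There is $x^*\in(0,\infty)$ such that $V'>1$ on $(0,x^*)$ and $V'<1$ on $(x^*,\infty)$.
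\end{prop}

\begin{proof}
Let $\pi$ be the density of $\pi_v$, and put $m=\frac12\sigma_{11}x^2\pi$. Then $1/m$ is a scale density. Hence $m'=(p-xv)\pi$, and recurrence gives $\int_0^1dx/m=\infty$. By \eqref{e:J},
\[
\big(m\,(J_\alpha'-1)\big)'=(\alpha J_\alpha-p)\pi .
\]
The right-hand side is integrable, so $m\,(J_\alpha'-1)$ has a limit at $0$. This limit is zero, since $J_\alpha$ is bounded near $0$. Integrating from $0$ and letting $\alpha\to0$, we get
\[
m(x)(V'(x)-1)=\int_0^x(\rho^*-p)\,d\pi_v .
\]
By Proposition \ref{p:bound}, $p(0)=0<\rho^*<\max p$. So $\rho^*-p$ is positive, negative and positive on three successive intervals. The integral therefore increases strictly from $0$, then decreases strictly, and then increases strictly to $\rho^*-\int p\,d\pi_v\le0$. It has exactly one zero $x^*$ in $(0,\infty)$, and it is positive before $x^*$ and negative after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
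Define
\[
\theta_i(x_{-i})=\sup\{x_i>0:\ \partial_iV(x)>1\},\qquad\sup\emptyset=0 .
\]
By Propositions \ref{p:transfer} and \ref{p:cross}, or by Proposition \ref{p:one},
\begin{equation}\label{e:sign}
\begin{aligned}
\partial_iV(x)>1&\iff x_i<\theta_i(x_{-i}),\\
\partial_iV(x)<1&\iff x_i>\theta_i(x_{-i}).
\end{aligned}
\end{equation}
Both conditions define open sets, so $\theta_i$ is continuous as a map into $[0,\infty]$.

\emph{Part (c).} In the setting of Proposition \ref{p:one} there is nothing more to prove, so let the $p_i$ be strictly concave. By concavity and Proposition \ref{p:bdry}(i) and (iii),
\[
\partial_iV(x)\ge V(x+e_i)-V(x)\to\infty\qquad\text{as }|x|\to0.
\]
This gives $\delta$. If $x_i\ge2$ and $\partial_iV(x)>1$, then concavity and Proposition \ref{p:bdry}(ii) and (iii) give
\[
\frac{x_i}{2}\le V(x)-V\Big(x-\frac{x_i}2e_i\Big)\le C_\eps+\eps x_i+\eps|x_{-i}| .
\]
For $\eps\le1/4$ we obtain $\theta_i(y)\le2+4C_\eps+4\eps|y|$. This is the growth bound, and it shows that $\theta_i$ is finite. If $n=2$, then $\partial_1\partial_2V\le0$, so the $\theta_i$ are nonincreasing.

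\emph{Part (a).} The graph of $\theta_i$ is a null set. By \eqref{e:max} and \eqref{e:sign}, $v$ agrees a.e.\ with the strategy $v^*$ of \eqref{e:v}. Hence $\nu_v=\pi_v(dx)\delta_{v^*(x)}(du)$, and by Proposition \ref{p:dec} the strategy $v^*$ is persistent with $\rho_{v^*}=\rho^*$. Now apply (F2) and Proposition \ref{p:emp}.

\emph{Part (b).} The strategy $v$ was an arbitrary strategy optimal on $F$, and we have shown that it takes its values a.e.\ in the vertices of $U$. By Proposition \ref{p:unique}, every strategy optimal on $F$ equals $v^*$ a.e.

Let $\nu\in\G$ satisfy $\int u\cdot x\,d\nu=\rho^*$. Since $\rho^*>0$, Proposition \ref{p:dec} shows that $\nu$ gives no mass to $\{0\}\times U$, and that the conditional mean of $u$ is optimal on $F$. This mean is thus $v^*(x)$, a vertex of $U$, so the conditional law of $u$ is a point mass. Hence $\nu=\nu_{v^*}$.

By Proposition \ref{p:emp}, almost surely on the event $\liminf_T\Y_T=\rho^*$, every limit point of $\nu_T$ is such a measure $\nu$. So $\nu_T\to\nu_{v^*}$ on that event. The function $|u-v^*(x)|$ is bounded and $\nu_{v^*}$-a.e.\ continuous, which gives the first claim of (b).

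Suppose that this event has probability one under a stationary Markov strategy. Then the expected occupation measures of $X$ converge weakly to $\pi_{v^*}$ on $\R^n_{++}$. By the Feller property, $\pi_{v^*}$ is invariant for that strategy. The strategy is therefore persistent, and by (F2) it is optimal on $F$. So it equals $v^*$ a.e.

\emph{Part (d).} This is Proposition \ref{p:bound}, since $\beta(x)=\sum_i\big(p_i(x_i)+x_i\sum_ja_{ji}\big)$.
\end{proof}

\section{Interacting species: proofs}\label{a:inter}

\begin{proof}[Proof of Theorem \ref{t:inter}]
Part (a) follows from Propositions \ref{p:dec} and \ref{p:emp} and from (F2).

For part (b), let $v$ be optimal on $F_I$ and let $V$ be given by Theorem \ref{t:hjb}. Fix $i\in I$ with $M_i>0$, and put
\[
\mathcal S=\{x\in F_I:\ \partial_iV(x)=1\}.
\]
It is enough to show that $\mathcal S$ is null. Indeed, \eqref{e:max} then gives the bang-bang property, with the open sets $\{\partial_iV>1\}$ and $\{\partial_iV<1\}$, and Proposition \ref{p:unique} gives uniqueness.

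The weak gradient of a function in $W^{1,1}_{\rm loc}$ vanishes a.e.\ on each of its level sets \cite[Lemma 7.7]{GT}. Since $\partial_iV\in W^{2,q}_{\rm loc}$, we can use this twice and obtain
\begin{equation}\label{e:flat}
\nabla\partial_iV=0,\qquad\nabla^2\partial_iV=0\qquad\text{a.e.\ on }\mathcal S .
\end{equation}
Differentiating \eqref{e:hjb} with respect to $x_i$ gives, almost everywhere,
\begin{multline*}
\A\partial_iV+\sum_j\big(\sigma_{ij}x_j+b_j-M_jx_j1_{\{\partial_jV<1\}}\big)\partial_j\partial_iV\\
+M_i(1-\partial_iV)^++\partial_ib\cdot\nabla V=0 .
\end{multline*}
Put $g_k=\partial_i^kb\cdot\nabla V$. By \eqref{e:flat}, the last display says that $g_1=0$ a.e.\ on $\mathcal S$.

Suppose that $k<m$ and that $g_k=0$ a.e.\ on $\mathcal S$. The function $g_k$ is $C^1$, so a.e.\ on $\mathcal S$,
\[
0=\partial_ig_k=g_{k+1}+\partial_i^kb\cdot\nabla\partial_iV=g_{k+1}.
\]
By induction, at almost every point of $\mathcal S$ the vector $\nabla V$ is orthogonal to the span in \eqref{e:rank}, and hence to $e_i$. But $e_i\cdot\nabla V=1$ on $\mathcal S$. So $\mathcal S$ is null.
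\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
In case (i), $\partial_i^2b$ is a nonzero multiple of $e_i$ almost everywhere, so \eqref{e:rank} holds with $m=2$.

In case (ii), take $m=\infty$ and suppose that the inclusion in \eqref{e:rank} fails at some $x\in F_I$. Then there is a vector $\xi$ with $\xi_i=1$ that is orthogonal to $\partial_i^kb(x)$ for every $k\geq1$. By analyticity, $\xi\cdot b$ is constant on the half-line in $F_I$ through $x$ parallel to $e_i$. On the other hand, $\xi\cdot b=(1+o(1))\,b_i$ is unbounded along this half-line as $x_i\to\infty$. This is a contradiction.
\end{proof}

\end{document}
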